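\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fl}{\mathfrak l}
\newcommand{\hl}{\hat{\mathfrak l}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\sF}{\mathscr F}
\newcommand{\dod}{d_{\mathrm{odd}}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
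\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harish-Chandra modules over vector fields]{Classification of simple Harish-Chandra modules over the Lie superalgebra of vector fields on a smooth affine supervariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth affine variety or supervariety of positive even dimension, and let $T$ be any algebraic torus acting on it. We determine all simple modules with finite-dimensional $T$-weight spaces over the Lie superalgebra of vector fields on $X$. Each of them is, in a unique way, a finite tensor product of modules attached to distinct closed $T$-orbits. Every factor is a submodule of a tensor module or a module of highest weight type, and a condition on rational polyhedral cones decides which products occur.
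\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68, 14L30

\section{Introduction}

The ground field is $\C$. The symbols $\Z_+$, $\N$ and $\R_+$ stand for the non-negative integers, the positive integers and the non-negative reals. We write $\overline{k,l}=\{k,\dots,l\}$, and $\langle S\rangle_B$ for the set of linear combinations of $S$ with coefficients in $B$. Modules are $\Z_2$-graded and are considered up to a change of parity.

Let $X$ be a smooth affine supervariety of dimension $m|n$, $m\geq1$. Thus its algebra of functions $A(X)$ is the exterior algebra of a projective module of rank $n$ on a smooth irreducible affine variety $X_{\rm red}$ of dimension $m$. Ordinary varieties are the case $n=0$. Let $W(X)=\Der A(X)$. Suppose that a torus $T$ acts faithfully on $X$, and let $\h\subset W(X)$ be its Lie algebra. A $W(X)$ module is called a Harish-Chandra module if $\h$ acts diagonalizably on it with finite-dimensional weight spaces.

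The simple Harish-Chandra modules have been found one variety at a time. O.~Mathieu \cite{Ma1} treated $\C^*$ and $\C$, proving a conjecture of V.~Kac. Y.~Billig and V.~Futorny \cite{BF1} treated $(\C^*)^m$, proving a conjecture of S.~Eswara Rao \cite{E}. D.~Grantcharov and V.~Serganova \cite{GS} treated $\C^m$, using \cite{PS,XL1}. Odd variables, on which $T$ acts trivially, were added to $(\C^*)^m$ in \cite{BFIK,XL2}, and to $\C^m$ by Y.~Cai, R.~L\"u and Y.~Xue \cite{CLX}. In all these cases $T$ has a dense orbit in $X_{\rm red}$, and $W(X)$ has finite-dimensional root spaces. The representation theory of $W(X)$ for a general variety was begun in \cite{BF2,BFN,BN}. It has dealt mainly with modules that carry a compatible action of $A(X)$; see \cite{BI} for recent work. As far as we know, the classification of simple Harish-Chandra modules has remained open for all other varieties, including $\C^*\times\C$, the two-dimensional sphere and $SL_2$.

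We solve this problem for all $X$ and all $T$ (Theorem \ref{main}). To a closed orbit of dimension $a$ we attach the Lie superalgebra $W^a_{m,n}$ of vector fields on $(\C^*)^a\times\C^{m-a|n}$. We show that a simple Harish-Chandra $W(X)$ module is a tensor product of simple modules over finitely many of these algebras, we classify the possible factors, and we determine which products have finite-dimensional weight spaces. One consequence is an existence criterion: for an ordinary variety, $W(X)$ has a nontrivial simple Harish-Chandra module if and only if some $T$-orbit is a connected component of the fixed point set of an element of $T$.

The only classification results for vector fields used in the proof are those in dimension one. The method has several sources. The study of supports along roots goes back to \cite{F,PS,MZ}. Covers and differentiators were introduced in \cite{BF1}, and our description of modules with an action of functions follows \cite{E,XL1,CLX}. The finiteness of modules of highest weight type extends a theorem of S.~Berman and Y.~Billig \cite{BB}. The passage to closed orbits uses a formal version of Luna's slice theorem \cite{Lu}, and its outcome is parallel to the decomposition into evaluation modules for map algebras \cite{Sa,CFR}. The step that lets us treat all cases together is Lemma \ref{top}: the cover of the top of a Harish-Chandra module is controlled by a single lower level of that module, so the top need not have bounded multiplicities.

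Section 2 contains notation and basic facts on tensor modules. In Section 3 we prove a parabolic induction theorem for $W^a_{m,n}$, and in Section 4 we classify its simple Harish-Chandra modules. Section 5 reduces a general $X$ to this case. The main theorem and some examples are in Section 6.

\section{Preliminaries}

\subsection{Basic definitions.}
For $0\le a\le m$ put
\[
A^a_{m,n}=\C[t_1^{\pm1},\dots,t_a^{\pm1},t_{a+1},\dots,t_m]\otimes\Lambda(t_{m+1},\dots,t_{m+n}),\qquad W^a_{m,n}=\Der A^a_{m,n}.
\]
Until the end of Section 4 we write $A$ and $W$ for these algebras. The Lie superalgebra $W$ is simple. Let $\partial_i=\partial/\partial t_i$ and $d_i=t_i\partial_i$. Let $\fH=\langle d_1,\dots,d_{m+n}\rangle_\C$, with dual basis $\e_1,\dots,\e_{m+n}$. Put
\[
Q=\langle\e_1,\dots,\e_{m+n}\rangle_\Z,\qquad Q_a=\langle\e_1,\dots,\e_a\rangle_\Z,\qquad \dod=d_{m+1}+\dots+d_{m+n}.
\]
The invertible monomials are the $t^\beta$ with $\beta\in Q_a$. An element of $U(W)$ of weight $\alpha$ has the parity of $\alpha(\dod)$. An automorphism of the form $t_i\mapsto t^{\beta_i}$ $(i\le a)$, $t_j\mapsto t^{\beta_j}t_j$ $(j>a)$, with all $\beta_i,\beta_j\in Q_a$, is called \emph{monomial}. It acts on $W$, preserves $\fH$ and fixes $\dod$. We write $M^\sigma$ for the twist of a module $M$ by $\sigma$.

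For vector fields $x,y$ and an even function $f$ on any $X$ we have
\begin{equation}\label{basic}
[x,fy]-[fx,y]=x(f)y+(-1)^{|x||y|}y(f)x .
\end{equation}

As in \cite{CLX}, $\sF_\h(\g)$ is the category of $\g$ modules that are Harish-Chandra with respect to $\h$. Modules over $W^a_{m,n}$ are taken with respect to $\fH$. The set of weights of $M$ is $\supp(M)$, and $M^*$ is the restricted dual. Given a Harish-Chandra module and finitely many weights, induction on the sum of their multiplicities gives a finite filtration in which every factor is simple or has none of these weights. We call it a \emph{local composition series}.

Let $\gamma\in\langle d_1,\dots,d_{m+n}\rangle_\Z$, and let $W^k$ be the $k$-eigenspace of ${\rm ad}\,\gamma$. For a simple weight $W^0$ module $N$, with $W^{>0}N=0$, let $L(N)$ be the unique simple quotient of $\Ind_{W^{\ge0}}^WN$. Suppose that $M$ is a simple weight $W$ module and that the real part of $\gamma$ is bounded above on $\supp(M)$. Then the highest eigenspace $N$ of $\gamma$, called the \emph{top} of $M$, is a simple $W^0$ module, and $M\cong L(N)$.

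\subsection{Modules in rank one.}
Let $\mathfrak w=\C[z^{\pm1}]\partial_z$ and $e_k=z^{k+1}\partial_z$.

\begin{lemma}\label{rankone}
\begin{enumerate}
\item Let $e,h,f$ be an $\mathfrak{sl}_2$-triple. If $e$ is locally nilpotent on a module in $\sF_{\C h}(\mathfrak{sl}_2)$, then the support of this module meets every ray $\lambda+2\Z_+$ in a finite set.
\item A nontrivial simple module in $\sF_{\C e_0}(\mathfrak w)$ is a highest weight module, a lowest weight module or a module of the intermediate series. In the last case all nonzero weights in one coset of $\Z$ have multiplicity one. Only in the first case is every vector killed by $e_k$ for $k\gg0$.
\item On a nontrivial simple highest weight $\mathfrak w$ module, $e_{-1}$ is injective and the multiplicities are unbounded. If the highest weight is not rational, the module is a Verma module.
\item For every $c\in\N$ there is $r\in\N$ such that the elements
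\[
\sum_{j=0}^r(-1)^j\binom rj(z^{r-j}y)(z^jy'),\qquad y,y'\in\C[z]\partial_z,
\]
kill every weight $\C[z]\partial_z$ module whose multiplicities are at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma 2.3]{CLX} for (1), \cite{Ma1} for (2), and \cite[Corollary 4.4]{XL1}, which rests on \cite{BF1}, for (4). In (3), the unboundedness is \cite[Corollary III.3]{MP}, and the last assertion follows from the Kac determinant formula at central charge $0$ \cite{KR}. A weight vector killed by $e_{-1}$ generates a finite-dimensional, hence trivial, module over the simple algebra $\C[z]\partial_z$. If it were nonzero, it would be a highest weight vector of weight $0$.
\end{proof}

\subsection{Tensor modules.}\label{tensorsec}
In the rest of this section we also allow $m=0$. Let $\fl$ be zero or a general linear Lie superalgebra, and let $\hl=W\ltimes(A\otimes\fl)$. Weights are taken with respect to the sum of $\fH$ and the diagonal subalgebra of $\fl$. An \emph{$A\hl$ module} is an $\hl$ module with an associative unital action of $A$ such that $[x,f]=x(f)$ for $x\in W$, $f\in A$, and $[A\otimes\fl,A]=0$. The restricted dual of a weight $A\hl$ module is again an $A\hl$ module.

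Let $\K$ be the algebra of differential operators on $A$. Its simple weight modules are
\[
P=P_1\otimes\dots\otimes P_m\otimes\Lambda(t_{m+1},\dots,t_{m+n}).
\]
Here $P_i=t_i^{\lambda_i}\C[t_i^{\pm1}]$ with $\lambda_i\in\C$ if $i\le a$. If $i>a$, then $P_i$ is $t_i^{\lambda_i}\C[t_i^{\pm1}]$ with $\lambda_i\notin\Z$, or $\C[t_i]$, or $\C[t_i^{\pm1}]/\C[t_i]$. These modules are simple even as ungraded modules, and every nonzero weight $\K$ module contains one of them (cf.\ \cite[Lemma 2.4]{CLX}).

Let $V$ be a simple weight module over $\gl_{m,n}\oplus\fl$. The \emph{tensor module} $F(P,V)$ is the $A\hl$ module $P\otimes V$ on which $f\in A$ acts as $f\otimes1$, the ideal $A\otimes\fl$ acts in the obvious way, and $f\partial_i$ acts as
\begin{equation}\label{pi}
f\partial_i\otimes1+\sum_{k=1}^{m+n}(-1)^{|t_k|(|f|-1)}\partial_k(f)\otimes E_{k,i}.
\end{equation}

\begin{lemma}\label{AW}
Every simple Harish-Chandra $A\hl$ module $E$ is a tensor module.
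\end{lemma}

\begin{proof}
The $A\otimes A$ module $A\otimes\hl$ acts on $E$ by $(f\otimes x)v=f(xv)$. Let $\cI\subset A\otimes A$ be the ideal generated by the elements $s_i=1\otimes t_i-t_i\otimes1$, and put
\[
\cJ=\cI(A\otimes W)\oplus(A\otimes A\otimes\fl).
\]
Then $A\otimes\hl=\cJ\oplus\bigoplus_iA\otimes\partial_i$. The operators from $A$ and the $\partial_i$ define an action of $\K$ on $E$. The operators from $\cJ$ supercommute with $A$, and their brackets are given by the $A$-bilinear extension of the bracket of $\hl$.

The elements $s^\kappa\partial_j$ $(\kappa\ne0)$ and $s^\kappa\otimes u$ $(u\in\fl)$, where $s^\kappa$ is a monomial in the $s_i$, supercommute with $\K$. Let $\cJ'$ be their span over $A\otimes1$. The element $D=\sum_is_i\partial_i$ has weight zero, so $E$ is the sum of its generalized eigenspaces. Moreover ${\rm ad}\,D$ is diagonalizable on $\cJ'$. Its eigenvalues lie in $\Z_+$, and they are positive on $\cJ'\cap\cI\cJ$.

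Let $i\le a$ and $u_i=(t_i^{-1}\otimes1)s_i$. The element $u_i^ks_i\partial_i$ has weight zero and raises the eigenvalues of $D$ by $k$. Hence $s_i^k\partial_i$ kills any given weight space for $k\gg0$. For $y\in\cJ$, formula \eqref{basic} gives
\[
[s_i^k\partial_i,s_iy]-[s_i^{k+1}\partial_i,y]=s_i^k\big(y+y(s_i)\partial_i\big).
\]
The map $y\mapsto y+y(s_i)\partial_i$ doubles the coefficient of $\partial_i$, so it is bijective on each weight space $\cJ_\alpha$. Therefore $u_i^k\cJ_\alpha E_\mu=0$ for $k$ large in terms of $\alpha$ and $\mu$. Now $\cJ$ is obtained from $\cJ'$ by inverting the elements $1+u_i$. It follows that on a given weight space every element of $\cJ$ acts as an element of $\cJ'$, and every element of $\cI\cJ$ acts as an element of $\cJ'\cap\cI\cJ$.

Consequently, for every $c\in\C$, the generalized eigenspaces of $D$ with eigenvalues in $c+\Z_+$ span a submodule. As $E$ is simple, $D$ has only one eigenvalue, and $\cI\cJ E=0$. We have $\cJ/\cI\cJ=A\otimes(\gl_{m,n}\oplus\fl)$, with $E_{i,j}=s_i\partial_j$. So $E$ is a simple module over $\K\otimes U(\gl_{m,n}\oplus\fl)$, and Taylor's formula gives \eqref{pi}. The commuting elements $t_i\cdot\partial_i$ of $\K$ preserve the weight spaces of $E$, so they have a common eigenvector. Thus $E$ contains a simple weight $\K$ module $P$, and $E\cong P\otimes V$ by the density theorem \cite[Lemma 2.1]{CLX}.
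\end{proof}

\subsection{Local maps and covers.}\label{coversec}
Let $R=A^a_{m,0}\subset A$, and let $E_1,\dots,E_p,E$ be $R$ modules. Let $R^{\otimes p}$ act on $E$ through the multiplication map $R^{\otimes p}\to R$, and let $\cD$ be the kernel of this map. A linear map $\Phi:E_1\otimes\dots\otimes E_p\to E$ is \emph{local of order $\le r$} if all its $(r+1)$-fold commutators with elements of $R^{\otimes p}$ vanish. In this case $\Phi$ kills $\cD^{r+1}(E_1\otimes\dots\otimes E_p)$.

Substituting one local map into another gives a local map, and the orders add. Fixing some of the arguments preserves locality. The bracket of vector fields and the action of $\hl$ on a tensor module are local of order $\le1$.

The algebra $R^{\otimes p}/\cD^r$ is finitely generated as a module over its last factor. Hence, if $E_1,\dots,E_{p-1}$ are finitely generated, then
\begin{equation}\label{jets}
E_1\otimes\dots\otimes E_p=S\otimes E_p+\cD^r(E_1\otimes\dots\otimes E_p)
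\end{equation}
for a finite-dimensional subspace $S\subset E_1\otimes\dots\otimes E_{p-1}$. For weight modules we take $S$ to be spanned by weight vectors.

Let $E$ be an $A\hl$ module and $N'$ an $\hl$ module. Then $E\otimes N'$ is an $A\hl$ module, with $A$ acting on $E$. For a homomorphism $\theta:E\otimes N'\to N$ of $\hl$ modules, let $K(\theta)$ be the largest $A$ submodule of $\ker\theta$. By the Leibniz rule it is an $A\hl$ submodule. Following \cite{BF1}, we call $(E\otimes N')/K(\theta)$ the \emph{cover} defined by $\theta$.

\begin{lemma}\label{cover}
Let $N$ be a nontrivial simple $\hl$ module which is a subquotient of a Harish-Chandra $A\hl$ module. Then $N$ embeds in a Harish-Chandra tensor module.
\end{lemma}

\begin{proof}
The module $N^*$ satisfies the same hypothesis. Using a local composition series and Lemma \ref{AW}, write $N^*=N_1/N_2$, where $N_1$ is an $\hl$ submodule of a Harish-Chandra tensor module $F$. The action $\theta:\hl\otimes F\to F$ kills the $A$ submodule $\cD^2(\hl\otimes F)$. By \eqref{jets}, its cover is a Harish-Chandra module.

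The image $E$ of $\hl\otimes N_1$ in this cover is an $A\hl$ module which maps onto $\hl N^*=N^*$. Take a local composition series of $E$ at a weight of $N^*$. Its first term with nonzero image in $N^*$ yields a simple $A\hl$ module that maps onto $N^*$. The dual of this module contains $N$ and is a tensor module by Lemma \ref{AW}.
\end{proof}

\section{Parabolic induction for $W^a_{m,n}$}

In this section $M\in\sF_\fH(W)$ is simple and nontrivial, and $\Sigma=\supp(M)$. Since $M$ is faithful, $\Sigma\ne\{0\}$. Put
\[
\Gamma=\Gamma(M)=\{\alpha\in Q\mid \mu+\Z_+\alpha\subset\Sigma\cup\{0\}\text{ for all }\mu\in\Sigma\setminus\{0\}\}.
\]
This set is closed under addition. Indeed, if $\alpha\neq\alpha'$ and $k>0$, then one of $\mu+k\alpha$, $\mu+k\alpha'$ is nonzero, and we reach $\mu+k\alpha+k\alpha'$ through it.

Call $\alpha\in Q\setminus\{0\}$ \emph{finite} if every ray $\nu+\Z_+\alpha$, $\nu\in\fH^*$, meets $\Sigma$ in a finite set. A finite $\alpha$ is not in $\Gamma$, and for every $\nu$ it satisfies
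\begin{equation}\label{far}
(\nu+k\alpha-\Gamma)\cap\Sigma\subset\{0\}\qquad\text{for }k\gg0 .
\end{equation}

\begin{lemma}\label{smooth}
Let $0\neq\beta\in Q_a$ and $z=t^\beta$. Suppose that the numbers $\dim M_{\nu-k\beta}$, $k\in\N$, are unbounded for some $\nu$. Then for all $x\in W$ and $v\in M$ we have $(z^lx)v=0$ for $l\gg0$.
\end{lemma}

\begin{proof}
The vectors $v$ that have this property for all $x$ form a submodule, because $[z^lx,y]=z^l([x,y]\mp lz^{-1}y(z)x)$. So it is enough to find one nonzero such vector.

Choose $h\in\fH$ with $\beta(h)=1$. Then $W=W'\oplus Ah$, where $W'=\{x\mid x(z)=0\}$. Let $G$ be a finite set of weight vectors consisting of generators of the $A$ module $W'$ and of the fields $fh$, where $f$ runs over $1$ and generators of the algebra $A$. If $x\in G$ has weight $\alpha$, then
\[
[z^ph,z^lx]=\begin{cases}(l+\alpha(h))z^{p+l}x,&x\in W',\\ (l-p+\alpha(h))z^{p+l}x,&x\in Ah.\end{cases}
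\]
Fix an integer $c$ greater than all the numbers $1+|\alpha(h)|$. The fields $z^kh$, $z^{k+1}h$ and $z^{k+c}x$ $(x\in G)$ map $M_{\nu-k\beta}$ to weight spaces that do not depend on $k$. So for some $k\in\N$ they all kill a vector $v\neq0$. By the formula above, $z^lx$ kills $v$ for $x\in G$ and $l\in k+c+\Z_+k+\Z_+(k+1)$, hence for $l\gg0$.

Let $Z=\{x\in W\mid (z^lx)v=0\text{ for }l\gg0\}$. We have shown that $G\subset Z$. By \eqref{basic},
\[
[z^pfh,z^{l+1}x]-[z^{p+1}fh,z^lx]=z^{p+l+1}f\big(x+z^{-1}x(z)h\big).
\]
Thus, if $fh\in Z$ and $x\in Z\cap(W'\cup Ah)$, then $fx\in Z$. Hence $Z=W$.
\end{proof}

Let $\Delta'$ be the set of nonzero vectors of the following three forms, where $\beta\in Q_a$:
\[
\beta;\qquad \beta\pm\e_j\quad(a<j\le m);\qquad \beta+\e_i-\e_j\quad(i,j>a,\ i\ne j,\ |t_i|=|t_j|).
\]

\begin{lemma}\label{shadow}
\begin{enumerate}
\item Every $\alpha\in\Delta'$ is finite or lies in $\Gamma$. If $\alpha$ has one of the first two forms, then $\alpha\in\Gamma$ or $-\alpha\in\Gamma$.
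\item Let $a<j\le m$. If $-\e_j\in\Gamma$, then $\partial_j$ is injective on $M$. If also $\e_j\in\Gamma$, then it is bijective.
\item If $\beta\in\Gamma\cap Q_a$ and $\mu,\mu+\beta\ne0$, then $\dim M_\mu\le\dim M_{\mu+\beta}$.
\item If $\beta\in Q_a$ is finite and $0\ne\mu\in\Sigma$, then $\dim M_{\mu-k\beta}\to\infty$ as $k\to\infty$. If moreover $\mu\notin\C\beta$, then $\dim M_{\mu-k\beta}$ is at least the number $p(k)$ of partitions of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For vectors of the last two forms, a monomial automorphism reduces us to $\beta=0$. The fields $\partial_j$ and $t_i\partial_j$ act locally nilpotently on $W$. So each of them is injective or locally nilpotent on $M$. In the first case its root lies in $\Gamma$. In the second case its root is finite, by Lemma \ref{rankone}(1). The same argument for $\partial_j$ on $M^*$ settles $\e_j$ and proves (2). If $\e_j$ and $-\e_j$ were both finite, $M$ would be a sum of finite-dimensional $\C[t_j]\partial_j$ modules. Then $\partial_jM=0$, which is impossible.

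Now let $0\ne\beta\in Q_a$ and $z=t^\beta$. For every $h\in\fH$ with $\beta(h)=1$ and every $\nu$, the space $\bigoplus_kM_{\nu+k\beta}$ is a Harish-Chandra module over $\C[z^{\pm1}]h\cong\mathfrak w$. Consider the nontrivial simple subquotients of all these modules. Given finitely many nonzero weights, we can choose $h$ so that none of them vanishes on $h$. Trivial subquotients then do not contribute to these weights.

If all the subquotients are of the intermediate series, then $\dim M_\mu=\dim M_{\mu+k\beta}$ whenever both weights are nonzero. Thus $\pm\beta\in\Gamma$.

Suppose that one of them is a highest weight module. By Lemmas \ref{rankone} and \ref{smooth}, all of them are. Lemma \ref{rankone}(3) then shows that, for $0\ne\mu\in\Sigma$, the numbers $\dim M_{\mu-k\beta}$ are at least $\dim M_\mu$ and tend to infinity. In particular $-\beta\in\Gamma$. If $\mu\notin\C\beta$, we can choose $h$ with $\mu(h)\notin\Q$. The subquotients are then Verma modules, which gives the bound $p(k)$. Finally, fix $h$ and $\nu$. A nontrivial simple subquotient with a weight in $\nu+\Z_+\beta$ also has the weight $\nu$, so there are finitely many of them up to isomorphism. Hence $\beta$ is finite.

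If one of the subquotients is a lowest weight module, the same holds with $-\beta$ in place of $\beta$.
\end{proof}

\begin{lemma}\label{alternative}
After a twist by a monomial automorphism, one of the following holds.
\begin{itemize}
\item[(A)] $Q_a\subset\Gamma$.
\item[(B)] We have $a\ge1$, the vector $\e_1$ is finite, and $-\e_1,\pm\e_2,\dots,\pm\e_a\in\Gamma$. For $a<j\le m$, we have $-\e_j\in\Gamma$, and $\e_1-\e_j$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{shadow}(1), the group $\bar Q=Q_a/(Q_a\cap\Gamma\cap-\Gamma)$ is totally ordered, the positive elements being the classes of the finite vectors. In particular it is free. If $\bar Q=0$, then (A) holds.

Suppose that $\bar Q$ has rank at least $2$. Then it is non-archimedean or isomorphic to a dense subgroup of $\R$. In both cases there are $\beta>0$ and $\beta_k>0$ with $k\beta_k<\beta$ for all $k\in\N$. The set $\Sigma$ contains two linearly independent weights, and by enlarging $\beta$ we may assume that neither equals $\beta$. For each $k$ one of the two, say $\mu$, is not in $\C\beta_k$. Lemma \ref{shadow} gives
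\[
\dim M_{\mu-\beta}\ge\dim M_{\mu-k\beta_k}\ge p(k).
\]
This is absurd for large $k$.

If $\bar Q$ has rank $1$, a change of basis of $Q_a$ gives the first sentence of (B). Since $\e_1$ is finite,
\begin{equation}\label{kbound}
\{k\in\Z\mid\rho+k\e_1\in\Gamma\}\text{ is bounded above for every }\rho\in Q.
\end{equation}
For $a<j\le m$ and $k\gg0$ we thus have $\e_j+k\e_1\notin\Gamma$, and so $-\e_j-k\e_1\in\Gamma$. Hence there is a largest $k_j$ with $-\e_j+k_j\e_1\in\Gamma$. Replace $t_j$ by $t_1^{-k_j}t_j$.
\end{proof}

Assume from now on that (A) or (B) holds. Let $I=\{i\le m\mid\pm\e_i\in\Gamma\}$ and $Q_I=\langle\e_i\mid i\in I\rangle_\Z$. Let $A_I\subset A$ be the span of the monomials in the $t_i$, $i\in I$. Put
\[
M[\mu]=\bigoplus_{\kappa\in Q_I}M_{\mu+\kappa},\qquad W[\alpha]=\bigoplus_{\kappa\in Q_I}W_{\alpha+\kappa}.
\]
Each $M[\mu]$ has bounded multiplicities, by Lemma \ref{shadow}(2),(3). Each $W[\alpha]$ is a free $A_I$ module of finite rank.

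\begin{lemma}\label{bounded}
\begin{enumerate}
\item Let $K$ be the largest $A_I$ submodule of the kernel of the action $W[\alpha]\otimes M[\mu]\to M$. There is a finite-dimensional subspace $S\subset W[\alpha]$, spanned by weight vectors, such that
\[
W[\alpha]\otimes M[\mu]=S\otimes M[\mu]+W[\alpha]\otimes(M[\mu]\cap M_0)+K .
\]
\item If $\alpha(\dod)=-1$, then $W[\alpha]^kM[\mu]=0$ for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use finitely many pairs $(t,\partial)$ with $\partial(t)=1$. For $i\in I$, $i>a$, take $(t_i,\partial_i)$. For $i\in I$, $i\le a$, and $t=t_i^{\pm1}$, take the pairs $(t,t^{-1}h)$, where $h$ runs over a basis of $\fH$ whose elements satisfy $h(t)=t$. Over each $\C[t]\partial$, the spaces $M[\mu]$ and $M[\mu+\alpha]$ are direct sums of weight modules with uniformly bounded multiplicities. Choose $r$ for all of them as in Lemma \ref{rankone}(4).

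Define two maps from $W[\alpha]\otimes\C[t]\partial\otimes\C[t]\partial$ to ${\rm Hom}(M[\mu],M[\mu+\alpha])$ by
\[
\Psi_1(x\otimes y\otimes y')=[x,y]y',\qquad \Psi_2(x\otimes y\otimes y')=y[x,y'].
\]
Let $\tau_0,\tau_1,\tau_2$ be multiplication by $t$ in the three factors. As $\Psi_1+\Psi_2$ gives $[x,yy']$, we have $(\Psi_1+\Psi_2)(\tau_1-\tau_2)^r=0$. By \eqref{basic}, $\Psi_1(\tau_1-\tau_0)^2=0$ and $\Psi_2(\tau_2-\tau_0)^2=0$. Composing the first relation with $(\tau_1-\tau_0)(\tau_0-\tau_2)^2$, we obtain $\Psi_1(\tau_1-\tau_0)(\tau_1-\tau_2)^{r+2}=0$. Now
\[
\Psi_1(\tau_1-\tau_0)(x\otimes t^k\partial\otimes y')=\big(t^k(x+x(t)\partial)\big)y',
\]
and $x\mapsto x+x(t)\partial$ is bijective on $W[\alpha]$. Therefore
\[
\sum_{j=0}^{r+2}(-1)^j\binom{r+2}j\,t^{r+2-j}x\otimes(t^jy')v\in K
\qquad(x\in W[\alpha],\ y'\in\C[t]\partial,\ v\in M[\mu]).
\]

Let $w\in M[\mu]$ be a vector of nonzero weight. For each $t$ we can write $w=y'v$, with $y'=\partial_i$ if $i>a$, and with $y'$ one of the elements $h$ if $i\le a$. Hence
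\[
t^{r+2}x\otimes w\in K+\sum_{j=0}^{r+1}t^jx\otimes M[\mu].
\]
Let $S$ be spanned by the monomial fields in $W[\alpha]$ in which the exponents of the $t_i$, $i\in I$, have absolute value less than $r+2$. The assertion follows by induction on the sum of these absolute values.

(2) The elements of $W[\alpha]$ are combinations of fields $f(t_1,\dots,t_m)\partial_j$ with $j>m$. They are odd and anticommute. Replacing $\mu$ by $\mu+\alpha$ if necessary, we may assume that $0\notin\mu+Q_I$. Then $W[\alpha]M[\mu]=SM[\mu]$ by (1). By induction $W[\alpha]^kM[\mu]=S^kM[\mu]$, which is zero for $k>\dim S$.
\end{proof}

In case (B), let $\Gamma'$ be the set of elements of $\Gamma$ of the form $k\e_1+\e_i-\e_j$ with $i,j>m$, $i\ne j$. Put
\[
\Xi=\{\phi\in\langle d_{m+1},\dots,d_{m+n}\rangle_\R\mid\alpha(d_1+\phi)\le0\text{ for all }\alpha\in\Gamma'\}.
\]
By \eqref{kbound}, $\Xi$ is defined by finitely many inequalities $\e_i(\phi)-\e_j(\phi)\le-k_{ij}$ with $k_{ij}\in\Z$. The sum $k$ of the $k_{ij}$ along a cycle satisfies $k\e_1\in\Gamma$, so $k\le0$. Hence the system is solvable. Its matrix is totally unimodular, so $\Xi$ is the convex hull of its integral points \cite[Chapter 19]{Sc}.

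\begin{theorem}\label{parabolic}
The following elements $\gamma$ are bounded above on $\Sigma$.
\begin{enumerate}
\item In case (A), the element $\gamma=-\sum_{j\in J}d_j$, where
\[
J=\{j\in\overline{a+1,m}\mid-\e_j\text{ is finite}\}\cup\overline{m+1,m+n}.
\]
\item In case (B), the elements $\gamma=d_1+\phi-s\dod$, where $\phi$ is any integral point of $\Xi$ and $s\in\N$ is sufficiently large.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $0\neq v\in M_\mu$. Note that $Q_I$ vanishes on $\gamma$. Call a coset $\alpha+Q_I$ \emph{active} if $\alpha(\gamma)>0$ and $W[\alpha]v\ne0$. We will show that there are finitely many active cosets, and that for each of them and each $\nu$,
\begin{equation}\label{nilp}
W[\alpha]^kM[\nu]=0\qquad\text{for }k\gg0.
\end{equation}
This suffices. Indeed, if $\alpha_1,\dots,\alpha_p$ represent the active cosets, then the PBW theorem gives
\[
U(W^{>0})v=\sum W[\alpha_1]^{k_1}\cdots W[\alpha_p]^{k_p}v .
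\]
By \eqref{nilp} this space lies in a finite sum of spaces $M[\nu]$, and $M=U(W^{\le0})U(W^{>0})v$.

Let $Q^+\subset-\Gamma$ be the monoid generated by those $\e_j$, $a<j\le m$, which are finite. Two facts follow from \eqref{far}.
\begin{itemize}
\item[(a)] For each $\nu$, only finitely many $\kappa\in Q^+$ satisfy $M[\nu+\kappa]\ne0$.
\item[(b)] If $\alpha(\gamma)>0$ and $\alpha\in\alpha'-\Gamma$ for a finite $\alpha'$, then $M[\nu+k\alpha]=0$ for $k\gg0$. So \eqref{nilp} holds.
\end{itemize}

(1) Modulo $Q_I$, a root with $\alpha(\gamma)>0$ equals $\kappa-\e_j$ with $\kappa\in Q^+$ and $j\in J$. By (a), finitely many cosets are active. Property \eqref{nilp} follows from (b) if $j\le m$, and from Lemma \ref{bounded}(2) if $j>m$.

(2) Modulo $Q_I$, every root equals $k\e_1+\kappa+\rho$ with $k\in\Z$ and $\kappa\in Q^+$, where $\rho$ belongs to the finite set of vectors
\[
\sum_{i\in Y}\e_i,\qquad\sum_{i\in Y}\e_i-\e_j\qquad(Y\subset\overline{m+1,m+n},\ j>a).
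\]
Apply \eqref{far} to $\e_1$. It gives $k_0$, independent of $s$, such that $M[\mu+k\e_1+\kappa+\rho]=0$ for $k>k_0$ and all $\kappa,\rho$. For fixed $s$, the condition $\alpha(\gamma)>0$ bounds $k$ from below. So finitely many cosets are active, by (a).

If $s$ is large, the bound $k\le k_0$ forces $\rho(\dod)\le0$ for an active coset. If $\rho(\dod)=-1$, we use Lemma \ref{bounded}(2). If $\rho(\dod)=0$, there are two possibilities. In the first, $\rho=0$ or $\rho=-\e_j$ with $a<j\le m$. Then $k\ge1$, and (b) applies with $\alpha'=\e_1+\rho$. In the second, $\rho=\e_i-\e_j$ with distinct $i,j>m$. Then $k\e_1+\rho\notin\Gamma$ because $\phi\in\Xi$, and (b) applies with $\alpha'=k\e_1+\rho$.
\end{proof}

\section{Simple modules in $\sF_\fH(W^a_{m,n})$}

We consider two kinds of gradings of $W$. Either $\gamma=-\sum_{j\in J}d_j$ for a nonempty set $J\subset\overline{a+1,m+n}$, or $a\ge1$, $\gamma=d_1$ and $J=\{1\}$. In both cases the kernel $A^0$ of $\gamma$ in $A$ is spanned by the monomials in the $t_i$, $i\notin J$, and
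\[
W^0=\Der A^0\ltimes(A^0\otimes\fl),\qquad\fl=\langle t_i\partial_j\mid i,j\in J\rangle_\C .
\]
So Sections \ref{tensorsec} and \ref{coversec} apply to $A^0$ and $W^0$. Each $W^k$ is an $A^0W^0$ module, finitely generated over $A^0$.

\begin{lemma}\label{top}
Let $N$ be a nontrivial simple weight $W^0$ module. Then $L(N)\in\sF_\fH(W)$ if and only if $N$ embeds in a Harish-Chandra tensor module over $W^0$.
\end{lemma}

\begin{proof}
Suppose that $L(N)\in\sF_\fH(W)$. Since $W$ is simple, $W^0=\sum_{k>0}[W^k,W^{-k}]$. So for some $k>0$ the homomorphism
\[
\theta:W^k\otimes(W^{-k}\otimes N)\to N,\qquad x\otimes y\otimes v\mapsto[x,y]v=x(yv),
\]
is surjective. Its kernel contains
\[
\cD^2(W^k\otimes W^{-k})\otimes N\qquad\text{and}\qquad W^k\otimes\ker\big(W^{-k}\otimes N\to L(N)\big).
\]
Both spaces are stable under $A^0$, which acts on the first factor. So they lie in $K(\theta)$. By \eqref{jets}, the cover defined by $\theta$ is, as an $\fH$ module, a quotient of $S\otimes W^{-k}N$ with $\dim S<\infty$. Since $W^{-k}N\subset L(N)$, the cover is a Harish-Chandra module. Now apply Lemma \ref{cover}.

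Conversely, let $N\subset F$, where $F$ is a Harish-Chandra tensor module. Let $L$ be the quotient of $\Ind_{W^{\ge0}}^WF$ by the largest submodule meeting $F$ trivially. Then $L(N)$ is a subquotient of $L$. The $k$-th level of $L$ below the top is spanned by the images of the finitely many spaces
\[
E=W^{-k_1}\otimes\dots\otimes W^{-k_p}\otimes F,\qquad k_i>0,\quad k_1+\dots+k_p=k.
\]
Let $x_1,\dots,x_q\in W^{>0}$ be homogeneous of total degree $k$. Consider the map $E\to F$ given by
\[
y_1\otimes\dots\otimes y_p\otimes v\mapsto x_1\cdots x_qy_1\cdots y_pv .
\]
Moving the factors of positive degree to the right, we write it as a sum of compositions of at most $2k$ brackets and actions of $W^0$ on $F$. So it is local of order $\le2k$. As this holds for all $x_1,\dots,x_q$, the space $\cD^{2k+1}E$ maps to zero in $L$. By \eqref{jets}, $L$ is a Harish-Chandra module.
\end{proof}

\begin{theorem}\label{toric}
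The nontrivial simple modules in $\sF_\fH(W^a_{m,n})$ are the following.
\begin{itemize}
\item[(i)] \emph{Tensor type:} the nontrivial simple submodules of Harish-Chandra tensor modules $F(P,V)$ over $W$.
\item[(ii)] \emph{Highest weight type} (for $a\ge1$): the modules $L(N)^\sigma$, where $\gamma=d_1$, $\sigma$ is a monomial automorphism, and $N$ is a nontrivial simple submodule of a Harish-Chandra tensor module $F(P,V)$ over $W^0$.
\end{itemize}
In {\rm(ii)} one may assume that $P_j\neq\C[t_j]$ for $a<j\le m$.
\end{theorem}

\begin{proof}
The modules in (ii) are Harish-Chandra modules by Lemma \ref{top}. Conversely, let $M\in\sF_\fH(W)$ be simple and nontrivial.

Suppose that (B) holds after a twist, and take $\gamma$ as in Theorem \ref{parabolic}(2). Replacing $t_j$ by $t_1^{-\e_j(\gamma)}t_j$ for $j>m$, we obtain $\gamma=d_1$. By Lemma \ref{top}, $M$ is as in (ii). For $a<j\le m$ the field $\partial_j$ is injective on $M$, so $P_j\ne\C[t_j]$.

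Suppose that (A) holds. This needs no twist. Let $J$ and $\gamma$ be as in Theorem \ref{parabolic}(1), and assume first that $J\ne\varnothing$. By Lemma \ref{top}, the top $N$ of $M$ lies in a Harish-Chandra tensor module $F(P^0,V^0)$ over $W^0$. Here $V^0$ is a module over the part of $\gl_{m,n}$ of $\gamma$-degree zero. Let $V$ be the simple $\gl_{m,n}$ module with top $V^0$. Let $P$ be the tensor product of $P^0$ with the polynomial superalgebra in the $t_j$, $j\in J$.

By \eqref{pi}, the highest $\gamma$-eigenspace of $F(P,V)$ is the $W^0$ module $F(P^0,V^0)$. As an $\fH$ module, every other eigenspace is a quotient of the tensor product of $F(P^0,V^0)$ with a finite-dimensional space. So $F(P,V)$ is a Harish-Chandra module. Its submodule generated by $N$ has the quotient $L(N)\cong M$. By Lemma \ref{cover}, $M$ is as in (i).

If $J$ is empty for $M$ but not for $M^*$, apply this argument to $M^*$, dualize, and use Lemma \ref{cover}. If $J$ is empty for both, then $n=0$ and $I=\overline{1,m}$. In this case Lemma \ref{bounded}(1) shows that the cover defined by the action $W\otimes M\to M$ is a Harish-Chandra module, and Lemma \ref{cover} applies again.
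\end{proof}

It remains to decide when a tensor product has finite multiplicities. Let $E\neq0$ be a weight $\fH$ module with support in one coset $\mu_0+Q$. Its \emph{cone} $C(E)\subset\langle Q\rangle_\R$ is the set of limits of sequences $c_k(\mu_k-\mu_0)$ with $\mu_k\in\supp(E)$, $c_k>0$ and $c_k\to0$. Call $E$ \emph{polyhedral} if there are $\alpha_1,\dots,\alpha_p\in Q$ and $\mu\in\supp(E)$ such that
\[
C(E)=\langle\alpha_1,\dots,\alpha_p\rangle_{\R_+},\qquad\mu+\langle\alpha_1,\dots,\alpha_p\rangle_{\Z_+}\subset\supp(E)\cup\{0\}.
\]

\begin{lemma}\label{product}
Let $E_1,\dots,E_r$ be polyhedral with finite multiplicities. Let $\h$ be the Lie algebra of a torus, and let $\iota_i:\h\to\fH$ be linear maps defined over $\Q$. Then $E_1\otimes\dots\otimes E_r$ has finite-dimensional $\h$-weight spaces if and only if
\begin{equation}\label{cone}
c_i\in C(E_i)\ \text{ and }\ \sum_ic_i\circ\iota_i=0\quad\text{imply}\quad c_1=\dots=c_r=0.
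\end{equation}
\end{lemma}

\begin{proof}
An infinite-dimensional weight space gives infinitely many tuples $(\mu_i)$ of weights with the same sum $\sum\mu_i\circ\iota_i$. A limit of their directions violates \eqref{cone}. Conversely, if \eqref{cone} fails, it fails for a tuple $(c_i)$ of $\Z_+$-combinations of the generators, since all the data are rational. Then the tuples $(\mu_i+kc_i)$, $k\gg0$, with $\mu_i$ as in the definition, contribute to a single weight space.
\end{proof}

The modules $P$ and $V$ are polyhedral. The cone $C(P)$ is generated by $\e_j$ for each factor $\C[t_j]$, by $-\e_j$ for each factor $\C[t_j^{\pm1}]/\C[t_j]$, and by $\pm\e_j$ for each remaining factor $P_j$. Every even root vector is injective or locally nilpotent on $V$. By the PBW theorem, $C(V)$ is generated by the roots of the injective ones, and $\supp(V)$ lies in finitely many translates of $C(V)$. We call all these vectors the \emph{standard generators}. By Lemma \ref{product} (cf.\ \cite[Theorem 3.5]{GS}), $F(P,V)$ is a Harish-Chandra module if and only if
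\begin{equation}\label{PV}
V\text{ is a Harish-Chandra module and }C(P)\cap-C(V)=\{0\}.
\end{equation}

\begin{proposition}\label{cones}
Every module $M$ in Theorem \ref{toric} is polyhedral.
\begin{enumerate}
\item If $M\subset F(P,V)$ is of tensor type, then $C(M)=C(P)+C(V)$.
\item Let $M=L(N)$ with $\gamma=d_1$, $N\subset F(P,V)$ and $P_j\ne\C[t_j]$ for $a<j\le m$. Then
\[
C(M)=C(P)+C(V)+\langle-\e_1,\ \e_{a+1}-\e_1,\dots,\e_m-\e_1\rangle_{\R_+}+\langle\Gamma'\rangle_{\R_+}.
\]
Here $\Gamma'$ is the set of roots of those fields $t_1^kt_i\partial_j$ $(i,j>m,\ i\ne j)$ which are injective on $M$. It is empty if $n\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) put $N=M$. We first show that in both cases the standard generators lie in $\Gamma(M)$. We use Lemma \ref{shadow} throughout.

If an even root vector $E_{i,j}$ is injective on $V$, then $t_i\partial_j\otimes1+1\otimes E_{i,j}$ is injective on $P\otimes V$. So its root is not finite. If $j\le a$ and $P_j$ is a factor of $P$, then the multiplicities of $N$ are bounded on lines parallel to $\e_j$. So neither of $\pm\e_j$ is finite. Now let $a<j\le m$. If $P_j=t_j^{\lambda_j}\C[t_j^{\pm1}]$, then $F(P,V)$, and hence $N$, is a direct sum of simple $\C[t_j]\partial_j$ modules supported on whole lines. Again neither of $\pm\e_j$ is finite. For the other two choices of $P_j$, the opposite of the standard generator is not in $\Gamma(M)$, so the generator is. This proves the claim, and (1) follows.

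In case (2), we see that $M$ satisfies (B). Let $C'$ be the cone on the right-hand side. It is generated by finitely many elements of $\Gamma$, by \eqref{kbound}. So $C'\subset C(M)$. An element of $\Gamma$ that vanishes on $d_1$ lies in $C(N)$, hence in $C'$.

Letting $s\to\infty$ in Theorem \ref{parabolic}(2), we find that $\dod\ge0$ on $C(M)$. A twist of $M^*$ also satisfies (B), and twists fix $\dod$. Hence $\dod=0$ on $C(M)$.

Let $h\in\langle d_1,\dots,d_{m+n}\rangle_\R$ be non-positive on $C'$. We must show that it is non-positive on $C(M)$. After adding an arbitrarily small positive multiple of $d_1$ and rescaling, we may assume that
\[
h=d_1+\psi+\phi,\qquad\psi=\sum_{a<j\le m}c_jd_j,\quad0\le c_j\le1,\qquad\phi\in\Xi.
\]
Every generator of $C'$ lies in $\langle\e_1,\dots,\e_m\rangle_\Z$ or in $\Gamma'$. So $h$ stays non-positive on $C'$ if $\phi$ is replaced by another point of $\Xi$. By convexity we may assume that $\phi$ is integral.

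Let $\gamma'=d_1+\phi-s\dod$ be as in Theorem \ref{parabolic}(2), and let $N'$ be the top of $M$ for $\gamma'$. Multiplying the odd variables by powers of $t_1$ turns $\gamma'$ into $d_1$. So Lemma \ref{top} and the claim above apply to $N'$. The resulting standard generators lie in $\Gamma\cap\langle\e_2,\dots,\e_m\rangle_\Z$ or in $\Gamma'$, hence in $C'$. Therefore $\gamma'+\psi=h-s\dod$ is bounded above on $\supp(N')$.

Every nonzero weight vector of $M$ is sent to a nonzero vector of $N'$ by a product of root vectors whose roots satisfy $\alpha(\gamma')\ge1$. All roots satisfy $\alpha(\psi)\ge-1$. So $\gamma'+\psi$ is bounded above on $\supp(M)$. Thus $h\le0$ on $C(M)$.
\end{proof}

\begin{remark}
A module $M$ of tensor type is determined by $(P,V)$. For $a=0$ this follows from \cite{XW}; see \cite[Lemma 2.6]{CLX}. In that case $F(P,V)$ has a simple submodule contained in every nonzero submodule, and it is itself simple unless $V$ is one of the fundamental modules, which give the de Rham complexes.

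For general $a$, let $P'$ run over the composition factors of $P$ over the polynomial Weyl superalgebra. Only finitely many weights of $V$ contribute to a given coset of $Q_a$ in $F(P,V)$. So each $F(P',V)$ accounts for the entire weight spaces in some translated orthant of this coset. Since $Q_a\subset\Gamma(M)$, the module $M$ has a nonzero component in every $F(P',V)$. Taking for $P'$ the socle of $P$, we see that $M$ is the only nontrivial simple submodule of $F(P,V)$. We also see that $M=F(P,V)$ if $V$ is not fundamental.
\end{remark}

\section{Completions along closed orbits}

We return to a general $X$ with an action of $T$. From now on $A=A(X)$ and $W=W(X)$, and $A_\alpha$, $W_\alpha$ are the $\h$-weight spaces. Let $B$ be the even part of $A_0$. By Hilbert's theorem, $B$ is a finitely generated algebra and each $W_\alpha$ is a finitely generated $B$ module. For a closed orbit $O\subset X_{\rm red}$, let $\fa_O$ be the kernel of $A\to\C[O]$. The ideals $\fm_O=B\cap\fa_O$ are distinct, and they are all the maximal ideals of $B$. Since $[\fm_O^kW_\alpha,W_\beta]\subset\fm_O^{k-1}W_{\alpha+\beta}$, we have a Lie superalgebra
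\[
\widehat W_O=\bigoplus_\alpha\varprojlim_kW_\alpha/\fm_O^kW_\alpha
\]
and a homomorphism $W\to\widehat W_O$, $x\mapsto x_O$. Topological terms below refer to each weight space separately.

Let $a=\dim O$. Choose even weight vectors $t_1,\dots,t_a\in A$ such that $\C[O]$ is the algebra of Laurent polynomials in their images. Every nonzero weight vector of $\C[O]$ is invertible. So $\fa_O/\fa_O^2$ has a basis over $\C[O]$ represented by weight vectors $t_{a+1},\dots,t_{m+n}\in\fa_O$, of which exactly the last $n$ are odd. We fix these choices and let $\chi_i$ be the weight of $t_i$. Put
\[
W_O=W^a_{m,n},\qquad\iota_O:\h\to\fH,\quad\iota_O(h)=\sum_i\chi_i(h)d_i .
\]

\begin{lemma}\label{slice}
The algebra $\widehat W_O$ is isomorphic to the algebra obtained by completing each $\iota_O(\h)$-weight space of $W_O$ with respect to the order of vanishing in $t_{a+1},\dots,t_{m+n}$. Under this isomorphism $h_O=\iota_O(h)$ for $h\in\h$.
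\end{lemma}

\begin{proof}
Write $\fa=\fa_O$ and $\fm=\fm_O$, and let $\mathfrak b\subset A^a_{m,n}$ be the ideal generated by $t_{a+1},\dots,t_{m+n}$. The functions $t_1,\dots,t_a$ are invertible modulo $\fa^k$. This gives compatible homomorphisms $A^a_{m,n}/\mathfrak b^k\to A/\fa^k$ that preserve weights. They are isomorphisms, because ${\rm gr}_\fa A$ is the symmetric superalgebra of $\fa/\fa^2$ over $\C[O]$ by smoothness. Smoothness also gives $W/\fa^kW=\Der(A/\fa^{k+1},A/\fa^k)$. So we obtain isomorphisms $W/\fa^kW\cong W_O/\mathfrak b^kW_O$ which respect brackets in the limit and send $h$ to $\iota_O(h)$.

It remains to compare two filtrations of $W_\alpha$. Clearly $\fm^kW_\alpha\subset(\fa^kW)_\alpha$. Put $E=W/\fm^kW$. By Krull's theorem, $\bigcap_l\fa^lE$ is killed by $1-f$ for some even $f\in\fa$. This intersection is graded, so we may take $f$ of weight zero. Then $f\in\fm$ is nilpotent on $E$, and the intersection is zero. As $\dim E_\alpha<\infty$, we get $(\fa^lW)_\alpha\subset\fm^kW_\alpha$ for $l\gg0$.
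\end{proof}

Thus $W_O$ is a dense subalgebra of $\widehat W_O$.

\begin{lemma}\label{continuity}
\begin{enumerate}
\item The Lie superalgebra $W$ is finitely generated.
\item Let $M\in\sF_\h(W)$. For all $\alpha$ and $\mu$, the ideal $\{f\in B\mid(fW_\alpha)M_\mu=0\}$ has finite codimension in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module of $1$-forms on $X_{\rm red}$ is projective. So there are finitely many even elements $g_i\in A$, $x_i\in W$ such that $y\mapsto\sum_iy(g_i)x_i$ induces the identity on $W(X_{\rm red})$. Taking the component of weight zero, we may assume that $g_i$ and $x_i$ are weight vectors of opposite weights. The map
\[
\Theta(y)=\sum_i\big(x_i(g_i)y+y(g_i)x_i\big)
\]
is $A$-linear and preserves weights. Modulo the nilradical of $A$, it acts as $m+1$ on even fields and as $m$ on odd fields. Hence $\Theta$ is bijective. By \eqref{basic}, for every even $f\in A$,
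\begin{equation}\label{theta}
f\Theta(y)=\sum_i\big([fx_i,g_iy]-[fg_ix_i,y]\big).
\end{equation}

(1) Fix finitely many generators of the algebra $A_{\bar0}$ and of the $A_{\bar0}$ module $W$. Let $W_{\le k}$ consist of the combinations of the latter whose coefficients have degree at most $k$. By \eqref{theta} there is $c$ such that $W_{\le2k}\subset[W_{\le k+c},W_{\le k+c}]$ for all $k$. So $W_{\le2c+1}$ generates $W$.

(2) Consider the elements $f\in B$ for which all the fields $fx_i$ and $fg_ix_i$ kill $M_\mu$, $M_{\mu+\alpha}$ and the spaces $M_{\mu+\alpha+\nu}$, where $\nu$ runs over the weights of the $g_j$. They form a subspace of finite codimension. By \eqref{theta}, they lie in our ideal.
\end{proof}

Let $O_1,\dots,O_r$ be distinct closed orbits, and let $M_i\in\sF_\fH(W_{O_i})$. Suppose that $M=M_1\otimes\dots\otimes M_r$ is nonzero and has finite multiplicities for the action of $\h$ through the maps $\iota_{O_i}$. Then so has each $M_i$. The Euler field $\sum_{j>a}d_j$ of $W_{O_i}$ therefore has finitely many eigenvalues on each $\h$-weight space of $M_i$. Hence a given $\h$-weight space is killed by all fields of a given $\h$-weight that vanish to sufficiently high order. By Lemma \ref{slice}, the action on $M_i$ extends continuously to $\widehat W_{O_i}$. We make $M$ into a $W$ module by letting $x$ act as $\sum_ix_{O_i}$.

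\begin{theorem}\label{global}
If the $M_i$ are simple and nontrivial, then $M_1\otimes\dots\otimes M_r$ is a simple module in $\sF_\h(W)$. Every simple module in $\sF_\h(W)$ is obtained in this way, from a unique finite set of pairs $(O_i,M_i)$.
\end{theorem}

\begin{proof}
Put $\g=\bigoplus_iW_{O_i}$. We recall a standard fact on weight modules for its Cartan subalgebra $\fH^{\oplus r}$. The centralizer of this subalgebra in $U(\g)$ is the purely even algebra $U(\g)_0=\bigotimes_iU(W_{O_i})_0$. Taking the $\lambda$-weight space gives a bijection between the simple weight modules having the weight $\lambda$ and the simple $U(\g)_0$ modules of weight $\lambda$. The same holds for each $W_{O_i}$. By the density theorem, the simple Harish-Chandra $\g$ modules are therefore exactly the tensor products of simple Harish-Chandra $W_{O_i}$ modules, and the factors are unique.

By the Chinese remainder theorem, the image of $W$ is dense in $\bigoplus_i\widehat W_{O_i}$. So is $\g$. Hence $W$ and $\g$ have the same submodules in $M_1\otimes\dots\otimes M_r$, and the first assertion follows.

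Now let $M\in\sF_\h(W)$ be simple. By Lemma \ref{continuity}(2), the action of $W$ extends uniquely to a continuous action of
\[
\widehat W=\bigoplus_\alpha\prod_O(\widehat W_O)_\alpha ,
\]
whose components are the completions of the $W_\alpha$ with respect to the ideals of finite codimension in $B$. This is a representation, because the bracket is continuous. For $x\in W$ and $v\in M$ we have $xv=\sum_Ox_Ov$, with finitely many nonzero terms.

Fix $v\ne0$ and a finite set of generators of $W$. For all but finitely many $O$, the images of these generators in $\widehat W_O$ kill $v$. For such an orbit $\widehat W_Ov=0$ by density. Then $\widehat W_OM=0$, since $\widehat W_O$ is an ideal of $\widehat W$.

Let $O_1,\dots,O_r$ be the orbits with $\widehat W_{O_i}M\neq0$, and form $\g$ as above. By density, $M$ is a simple $\g$ module. An element $h\in\h$ acts as $\sum_i\iota_{O_i}(h)$, so $\fH^{\oplus r}$ preserves the finite-dimensional $\h$-weight spaces. Thus $\fH^{\oplus r}$ has an eigenvector, and $M$ is a Harish-Chandra $\g$ module. So $M\cong M_1\otimes\dots\otimes M_r$, with nontrivial simple factors. The pairs $(O_i,M_i)$ are unique because the action of $W$ determines that of $\widehat W$.
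\end{proof}

\section{Main result}

Theorems \ref{toric} and \ref{global}, together with Lemma \ref{product} and Proposition \ref{cones}, give the classification.

\begin{theorem}\label{main}
Let $X$ be a smooth affine supervariety of dimension $m|n$, $m\ge1$, with a faithful action of a torus $T$, and let $\h={\rm Lie}\,T$. The simple modules in $\sF_\h(W(X))$ are exactly the modules
\[
M_1\otimes\dots\otimes M_r,\qquad r\ge0,
\]
attached to distinct closed orbits $O_1,\dots,O_r$ and subject to the following two conditions.
\begin{enumerate}
\item For each $i$, with $a=\dim O_i$, the $W^a_{m,n}$ module $M_i$ is one of the following:
\begin{itemize}
\item[(i)] a nontrivial simple submodule of $F(P,V)$, where $V$ is a simple $\gl_{m,n}$ module;
\item[(ii)] if $a\ge1$, a monomial twist of $L(N)$ for the grading by $d_1$, where $N$ is a nontrivial simple submodule of $F(P,V)$ and $V$ is a simple $\gl_{m-1,n}\oplus\C d_1$ module.
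\end{itemize}
In both cases $P$ is a simple weight module over the corresponding algebra of differential operators, $V$ is a Harish-Chandra module, and $C(P)\cap-C(V)=\{0\}$.
\item The equation $\sum_ic_i\circ\iota_{O_i}=0$ has no nonzero solution with $c_i\in C(M_i)$, where the rational polyhedral cones $C(M_i)$ are given by Proposition \ref{cones}.
\end{enumerate}
The module determines the set of pairs $(O_i,M_i)$. The trivial module corresponds to $r=0$.
\end{theorem}

The simple Harish-Chandra modules $V$ over general linear Lie superalgebras are known from \cite{Ma2,CM}. In the situations of \cite{BF1,GS,BFIK,XL2,CLX} there is a single closed orbit, and so there is at most one factor. In general there are infinitely many closed orbits, but few of them occur.

\begin{corollary}\label{exist}
Let $n=0$. An orbit $O$ occurs in Theorem \ref{main} if and only if it is a connected component of the fixed point set $X^g$ for some $g\in T$. There are finitely many such orbits, and $W(X)$ has a nontrivial simple Harish-Chandra module if and only if there is at least one.
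\end{corollary}

\begin{proof}
Only finitely many different sets $X^g$ exist, so it suffices to prove the first assertion. We may assume that $O$ is closed. It is a component of the smooth variety $X^g$ precisely when $\chi_i(g)=1$ for $i\le a$ and $\chi_j(g)\ne1$ for $j>a$. Elements of finite order are dense in the stabilizer of $O$. So such a $g$ exists if and only if there is a real element $h\in\h$ with
\begin{equation}\label{isolated}
\chi_1(h),\dots,\chi_a(h)\in\Z,\qquad\chi_{a+1}(h),\dots,\chi_m(h)\notin\Z .
\end{equation}
This condition is invariant under monomial changes of coordinates. Note that $\chi_1,\dots,\chi_a$ are linearly independent. Let $U$ be their real span.

Suppose that \eqref{isolated} holds. If $U$ vanishes on $h$, choose $P_j=\C[t_j]$ when $\chi_j(h)<0$, and $P_j=\C[t_j^{\pm1}]/\C[t_j]$ when $\chi_j(h)>0$. Then $P$ has finite $\h$-multiplicities, and so has any nontrivial simple $W_O$ subquotient of $P$. Otherwise, after a monomial change and division of $h$ by an integer, we have
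\[
\chi_1(h)=1,\qquad\chi_2(h)=\dots=\chi_a(h)=0,\qquad0<\chi_j(h)<1\quad(j>a).
\]
Take $P_j=\C[t_j^{\pm1}]/\C[t_j]$ for $j>a$, and a one-dimensional $V$ on which $d_1\neq0$. Then $N=F(P,V)$ is simple, since $A^0d_1$ acts as $A^0$. The element $\iota_O(h)$ is negative on all generators of $C(L(N))$ except $\pm\e_2,\dots,\pm\e_a$. So condition (2) of Theorem \ref{main} holds for $L(N)$.

Conversely, suppose that $O$ occurs with a module $M$. Then no nonzero $c\in C(M)$ satisfies $c\circ\iota_O=0$. If $M$ is of tensor type, this forces $\chi_j\notin U$ for $j>a$, and a generic $h$ killed by $U$ satisfies \eqref{isolated}. Otherwise we may assume that $M$ is as in Proposition \ref{cones}(2). Choose a real $h$ which is non-positive on the image of $C(M)$ in $\h^*$ and vanishes there only on the largest linear subspace. For $c\in C(M)$ we then have $c(\iota_O(h))=0$ if and only if $-c\in C(M)$. After rescaling,
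\[
\chi_1(h)=1,\qquad\chi_2(h)=\dots=\chi_a(h)=0,\qquad0\le\chi_j(h)<1\quad(j>a).
\]
If $\chi_j(h)=0$ for some $j>a$, then $\pm\e_j\in C(M)$. So $\chi_j$ is not in the span of $\chi_2,\dots,\chi_a$, and hence not in $U$. Adding to $h$ a small generic element killed by $U$ gives \eqref{isolated}.
\end{proof}

\begin{example}
Let $X$ be the sphere $x_1y_1+\dots+x_ky_k+z^2=1$, and let $T$ be the maximal torus of $SO_{2k+1}$. Each $X^g$ is a sphere of some dimension $2l$, whose orbits have dimension at most $l$. So only the two poles occur. Every simple Harish-Chandra $W(X)$ module is thus a tensor product of two simple modules over the polynomial vector fields on $\C^{2k}$, each trivial or of tensor type.

For $k=1$ we have $\chi_2=-\chi_1$, and the cone of a nontrivial factor must be $\pm\langle\e_1,-\e_2\rangle_{\R_+}$, with the same sign at both poles. Such a factor is determined by its lowest or highest $\fH$-weight, which is arbitrary. Hence the simple Harish-Chandra modules over the vector fields on the two-dimensional sphere form two families parametrized by $\C^4$, which have only the trivial module in common.
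\end{example}

\begin{example}
Let $X=SL_2=\{x_1y_1+x_2y_2=1\}$. Let $T=\C^*$ act on $x_1,y_1,x_2,y_2$ with weights $p,-p,q,-q$, where $p,q\in\N$ are coprime. If $p=q=1$, the trivial module is the only simple Harish-Chandra module. If $p,q>1$, then exactly the two orbits $x_1=y_1=0$ and $x_2=y_2=0$ occur, and all factors are of highest weight type.
\end{example}

\end{document}
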